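\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Rev}{\Diamond^{-}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\cut}{{\downarrow}}
\newcommand{\KFour}{\mathrm{K4}}
\newcommand{\DFour}{\mathrm{D4}}
\newcommand{\SFour}{\mathrm{S4}}
\newcommand{\Lang}{(\Diamond_{\ge},\Rev)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TwoExpTime}{\textup{2-\textsc{ExpTime}}}
\newcommand{\NExpTime}{\textup{\textsc{NExpTime}}}

\title{Naming the Successors: Small Models for\\ Transitive Graded Modal Logics with Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over transitive frames, modal logic stays decidable if it may count successors and refer to predecessors, provided that it may not count the latter. Bednarczyk, Kiero\'nski and Witkowski proved this by establishing the local and global finite model property over the classes K4, D4 and S4. Their proof transforms a model in several stages and gives a non-elementary bound on its size. We present a short, self-contained proof of their theorem, in which the finite model is defined in a single step. Our model is of doubly exponential size, which answers a question they left open. The known \TwoExpTime{} upper bound for satisfiability follows from the same construction.
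\end{abstract}


\section{Introduction}

Counting and looking backwards are two of the most common additions to modal logic, especially in knowledge representation. The first is provided by the \emph{graded} modalities: $\Diamond_{\ge k}\psi$ asks for at least $k$ successors satisfying $\psi$. The second is provided by the \emph{converse} modality: $\Rev\psi$ asks for a predecessor satisfying $\psi$. We write $\cF\Lang$ for the logic with both kinds of modalities over a class of frames $\cF$. Three classes concern us: transitive frames ($\KFour$), serial transitive frames ($\DFour$) and reflexive transitive frames ($\SFour$).

Over these classes the two additions interact in a delicate way. With graded forward modalities alone, local satisfiability is \NExpTime-complete \citep{KP09}. With counting in both directions it is undecidable \citep{Zol17}. The intermediate case, raised by Zolin, was settled by \citet[Theorem~8]{BKW21}: the logics $\KFour\Lang$, $\DFour\Lang$ and $\SFour\Lang$ enjoy the local and the global finite model property, and so both their satisfiability problems are decidable. This theorem, the main result of that paper, is our subject.

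The original proof reduces local satisfiability to the global one and puts the formula in a normal form. It then merges cliques to bound the depth of a model, and shrinks them to bound its width. Finally, it goes through the model layer by layer, deleting cliques and redirecting edges, and verifies that every round preserves transitivity and the profiles of the cliques. Each layer costs one exponential. The authors ask whether smaller models, say doubly exponential ones, can be constructed.

Our proof needs none of these stages. To each world we attach its \emph{cone}, a set of boundedly many worlds that matter for the upper bounds on counting. We write down each cone in all possible ways, using names from a fixed finite pool, and call the results \emph{cards}. The cards are the worlds of the new model. The accessibility relation between them is given by an explicit condition, visibly transitive, and an induction on subformulas completes the proof. One argument covers local and global satisfiability over all three classes. As there are only doubly exponentially many cards, it also answers the question above.

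\smallskip\noindent
\emph{Related work.}
The finite model property for graded modalities over transitive frames, without converse, is due to \citet{KSZ07}. The work closest to ours in technique is that of \citet{GGI19} on the description logic $\mathcal{SIQ}^-$, which contains $\KFour\Lang$. Extending the methods of \citet{GIJ18}, they unravel a model into a possibly infinite one of bounded tree-width, and obtain a \TwoExpTime{} algorithm by means of tree automata. They also prove a matching lower bound. For finite models of $\KFour\Lang$ they rely on the layer-by-layer construction, as reported by \citet{BKW21}.

Several of our ingredients are borrowed. Cones are a variant of the sets of \emph{relevant successors} from this line of work, and our Lemma~\ref{l:cone} corresponds to Lemma~1 of \citet{GGI19}. Unlike those sets, cones are not closed under cliques, so we do not have to make the cliques small beforehand. A finite pool of names is the usual means of encoding tree decompositions \citep{GW99,GGI19}. Our accessibility relation is patterned on Lemmon's transitive filtration \citep[see][Lemma~2.42]{BRV01}, and our algorithm on the elimination method of \citet{Pra79}. The step that is new, to our knowledge, is to take the named cones themselves as the worlds of a model, rather than as letters describing an infinite one. Our proofs do not depend on any of the cited results.

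\smallskip\noindent
\emph{Plan of the paper.}
Section~\ref{s:prelim} fixes the notation. The finite model property and decidability are proved in Section~\ref{s:fmp}. Section~\ref{s:algorithm} is a supplement deriving the \TwoExpTime{} upper bound.


\section{Preliminaries}\label{s:prelim}

\subsection{Formulas, structures and satisfiability}

Formulas are built from propositional variables by Boolean connectives and the unary operators $\Rev$ and $\Diamond_{\ge k}$, for $k\in\mathbb{N}$. The length $|\varphi|$ of a formula is computed with the numbers $k$ written in binary. A \emph{Kripke structure} $\str{A}=\langle W,R,V\rangle$ consists of a non-empty set $W$ of worlds, a relation $R\subseteq W\times W$, and a valuation $V$ assigning a set of worlds to each variable. Variables and Boolean connectives have their usual meaning, and
\begin{itemize}
\item $\str{A},w\models\Diamond_{\ge k}\psi$ iff $wRv$ and $\str{A},v\models\psi$ for at least $k$ worlds $v$;
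\item $\str{A},w\models\Rev\psi$ iff $vRw$ and $\str{A},v\models\psi$ for some world $v$.
\end{itemize}
We call $\str{A}$ transitive or reflexive if $R$ is, and \emph{serial} if each world has a successor. A formula is \emph{locally} (\emph{globally}) \emph{satisfiable} over $\cF$ if it holds at some world (at every world) of a structure whose frame $\langle W,R\rangle$ is in $\cF$. The \emph{local} (\emph{global}) \emph{finite model property} says that this structure can always be chosen finite.

From now on we fix a formula $\varphi$. Let $\Sigma$ be the set of its subformulas, and let
\[
\theta_i=\Diamond_{\ge k_i}\psi_i \qquad (1\le i\le m)
\]
list the members of $\Sigma$ whose main operator is a graded modality. We put
\[
M=2+k_1+\dots+k_m \qquad\text{and}\qquad K=M^{m+1}.
\]

\subsection{Labelled graphs and cones}

A \emph{labelled graph} $G$ is a directed graph, possibly with loops, in which each vertex $a$ carries a label $t(a)\subseteq\Sigma$. We regard a Kripke structure $\str{A}$ as a labelled graph by setting $t(w)=\{\theta\in\Sigma : \str{A},w\models\theta\}$.

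An edge from $a$ to $b$ is \emph{$i$-critical}, written $a\to_i b$, if
\[
\theta_i\notin t(a) \quad\text{and}\quad \psi_i\in t(b).
\]
It is \emph{critical} if it is $i$-critical for some $i$. In a Kripke structure, $a\to_i b$ means that $a$ has fewer than $k_i$ successors satisfying $\psi_i$, and $b$ is one of them.

The \emph{cone} $C(a)$ consists of $a$ and all the vertices reachable from $a$ along critical edges. By $G\cut a$ we denote the labelled subgraph of $G$ induced by $C(a)$, with the vertex $a$ distinguished as its \emph{root}. No critical edge leaves a cone, and whether an edge is critical depends only on the labels of its ends. Hence, for all $b\in C(a)$,
\begin{equation}\label{eq:cut}
C(b)\subseteq C(a) \qquad\text{and}\qquad (G\cut a)\cut b=G\cut b.
\end{equation}


\section{Transitive frames: naming cones, linking cards}\label{s:fmp}

Ordinary filtration identifies worlds with equal labels, and this spoils counting in two ways. A world may lose successors, because its witnesses are merged. It may also gain successors, inherited from the worlds merged with it. We use names against the first problem and cones against the second.

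Throughout this section $\str{A}=\langle W,R,V\rangle$ is an arbitrary transitive structure.

\subsection{The size of cones}

\begin{lemma}\label{l:cone}
For every $w\in W$ we have $|C(w)|\le M^m$.
\end{lemma}

\begin{proof}
Take a shortest path of critical edges from $w$ to a given member of $C(w)$, say
\[
w=w_0\to_{i_1}w_1\to_{i_2}\dots\to_{i_l}w_l .
\]
Suppose that $i_p=i_q=i$ for some $p<q$. Then $\theta_i\notin t(w_{p-1})$, $\psi_i\in t(w_q)$ and, by transitivity, $w_{p-1}Rw_q$. So $w_{p-1}\to_i w_q$, and the path can be shortened. Thus the indices are pairwise distinct, and $l\le m$.

A world sends at most $k_i$ edges that are $i$-critical, and so at most $M-1$ critical edges in total. Therefore $|C(w)|\le\sum_{l=0}^m(M-1)^l\le M^m$.
\end{proof}

\subsection{A transitive relation on cards}

A \emph{card} is a labelled graph with a distinguished root, whose vertices are among the numbers $1,\dots,K$. We stress that isomorphic cards are \emph{not} identified. In particular, cards with different numbers as roots are different. Choosing a root, the vertices with their labels, and the edges, we see that the number of cards is at most
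\begin{equation}\label{eq:size}
K\cdot\bigl(2^{|\Sigma|}+1\bigr)^K\cdot 2^{K^2}.
\end{equation}

For a card $x$ with root $r$ we write $t(x)$ for the label of $r$, and we define the sets of cards
\[
N_i(x)=\{\,x\cut b \;:\; r\to_i b \text{ in } x\,\} \qquad (1\le i\le m).
\]
When $\theta_i\notin t(x)$, we think of $N_i(x)$ as the list of the $\psi_i$-successors that $x$ is allowed to have. Accordingly, for cards $x$ and $y$ we write $x\prec y$ if both of the following conditions hold.
\begin{itemize}
\item[(F)] For every $i$ with $\theta_i\notin t(x)$ we have
\[
\theta_i\notin t(y),\qquad N_i(y)\subseteq N_i(x),\qquad\text{and}\qquad \psi_i\in t(y)\ \Rightarrow\ y\in N_i(x).
\]
\item[(B)] For every $\Rev\psi\in\Sigma$ with $\Rev\psi\notin t(y)$ we have $\Rev\psi\notin t(x)$ and $\psi\notin t(x)$.
\end{itemize}

\begin{lemma}\label{l:trans}
The relation $\prec$ is transitive.
\end{lemma}

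\begin{proof}
Let $x\prec y\prec z$. If $\theta_i\notin t(x)$, then $\theta_i\notin t(y)$, so (F) applies to both pairs. It gives $\theta_i\notin t(z)$ and $N_i(z)\subseteq N_i(y)\subseteq N_i(x)$, and also $z\in N_i(y)\subseteq N_i(x)$ when $\psi_i\in t(z)$. If $\Rev\psi\in\Sigma$ is not in $t(z)$, then by (B) it is not in $t(y)$, and by (B) again neither $\Rev\psi$ nor $\psi$ is in $t(x)$.
\end{proof}

\subsection{The finite model}

A \emph{naming} is an injective partial function $f$ from $W$ to $\{1,\dots,K\}$. It \emph{covers} a world $w$ if it is defined on all of $C(w)$. In this case $[w,f]$ denotes the card obtained from $\str{A}\cut w$ by replacing each world $u$ with its name $f(u)$. By~\eqref{eq:cut}, such an $f$ also covers every $v\in C(w)$, and $[w,f]\cut f(v)=[v,f]$. Thus
\begin{equation}\label{eq:card}
t([w,f])=t(w) \qquad\text{and}\qquad N_i([w,f])=\{\,[v,f] : w\to_i v\,\}.
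\end{equation}

We define $\str{A}'=\langle W',R',V'\rangle$ as follows:
\begin{itemize}
\item $W'$ is the set of all cards $[w,f]$, where $w\in W$ and $f$ is a naming covering $w$;
\item $R'$ is the restriction of $\prec$ to $W'$;
\item $V'(p)=\{x\in W' : p\in t(x)\}$ for every variable $p$.
\end{itemize}
The next lemma provides the cards with witnesses.

\begin{lemma}\label{l:witness}
Let $f$ be a naming covering $w$.
\begin{enumerate}
\item[(a)] If $wRv$ and $f$ covers $v$, then $[w,f]\prec[v,f]$.
\item[(b)] For any distinct worlds $v_1,\dots,v_k$ with $k<M$, there is a naming $g$ covering $w,v_1,\dots,v_k$ such that $[w,g]=[w,f]$ and the cards $[v_1,g],\dots,[v_k,g]$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\theta_i$ is false at $w$. By transitivity, every successor of $v$ is a successor of $w$. Hence $\theta_i$ is false at $v$, and $v\to_i u$ implies $w\to_i u$. Moreover, if $\psi_i$ is true at $v$, then $w\to_i v$. By~\eqref{eq:card}, these three facts are the three parts of (F).

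Suppose that $\Rev\psi$ is false at $v$. The world $w$ and all its predecessors are predecessors of $v$, so $\psi$ and $\Rev\psi$ are false at $w$. This gives (B).

(b) By Lemma~\ref{l:cone}, the set $C(w)\cup C(v_1)\cup\dots\cup C(v_k)$ has at most $M\cdot M^m=K$ elements. So the restriction of $f$ to $C(w)$ extends to a naming $g$ defined on this set, and $[w,g]=[w,f]$. The cards $[v_j,g]$ are distinct because their roots $g(v_j)$ are.
\end{proof}

\begin{lemma}\label{l:truth}
For all $\theta\in\Sigma$ and $x\in W'$ we have $\str{A}',x\models\theta$ iff $\theta\in t(x)$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. Write $x=[w,f]$, so that $t(x)=t(w)$. The cases of variables and Boolean connectives are immediate. In the modal cases, the inductive hypothesis lets us read the truth value of the argument of $\theta$ off the labels.

\smallskip\noindent
\emph{Case $\theta=\theta_i=\Diamond_{\ge k_i}\psi_i$.}
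If $\theta_i\in t(x)$, then $w$ has distinct successors $v_1,\dots,v_{k_i}$ satisfying $\psi_i$. Take $g$ from Lemma~\ref{l:witness}(b). By Lemma~\ref{l:witness}(a) we have $x=[w,g]\prec[v_j,g]$ for all $j$. These are $k_i$ distinct successors of $x$ satisfying $\psi_i$, so $\str{A}',x\models\theta_i$.

If $\theta_i\notin t(x)$, then by (F) all the successors of $x$ satisfying $\psi_i$ belong to $N_i(x)$. As $\theta_i$ is false at $w$, by~\eqref{eq:card} this set has fewer than $k_i$ elements. So $\str{A}',x\not\models\theta_i$.

\smallskip\noindent
\emph{Case $\theta=\Rev\psi$.}
If $\theta\in t(x)$, then $w$ has a predecessor $v$ satisfying $\psi$. Take $g$ from Lemma~\ref{l:witness}(b), for the single world $v$. Lemma~\ref{l:witness}(a), applied to the edge $vRw$, gives $[v,g]\prec[w,g]=x$. So $\str{A}',x\models\theta$.

If $\theta\notin t(x)$, then by (B) no predecessor of $x$ satisfies $\psi$. So $\str{A}',x\not\models\theta$.
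\end{proof}

We can now conclude.

\begin{theorem}\label{t:fmp}
Let $\cF$ be $\KFour$, $\DFour$ or $\SFour$. Every formula $\varphi$ that is locally (globally) satisfiable over $\cF$ is locally (globally) satisfied in a structure over $\cF$ with at most $2^{2^{O(|\varphi|^2)}}$ worlds. In particular, $\cF\Lang$ has the local and the global finite model property, and both its satisfiability problems are decidable.
\end{theorem}

\begin{proof}
Let $\str{A}$ be a local (global) model of $\varphi$ over $\cF$, and let $\str{A}'$ be as above. By Lemma~\ref{l:cone}, every world of $\str{A}$ is covered by some naming. Hence
\[
\{t(x):x\in W'\}=\{t(w):w\in W\},
\]
and by Lemma~\ref{l:truth} the structure $\str{A}'$ is a local (global) model of $\varphi$.

By Lemma~\ref{l:trans}, $\str{A}'$ is transitive. Consider any $[w,f]\in W'$. If $wRw$, then $[w,f]\prec[w,f]$ by Lemma~\ref{l:witness}(a). If $wRv$ for some $v$, then the two parts of Lemma~\ref{l:witness} give a naming $g$ with $[w,f]=[w,g]\prec[v,g]$. So $\str{A}'$ is reflexive if $\str{A}$ is, and serial if $\str{A}$ is.

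Finally, $m\le|\Sigma|\le|\varphi|$ and $k_i\le 2^{|\varphi|}$, whence $K\le 2^{O(|\varphi|^2)}$. The bound on $|W'|$ now follows from~\eqref{eq:size}. To decide satisfiability, one inspects all the structures for the variables of $\varphi$ whose size does not exceed the number~\eqref{eq:size}.
\end{proof}

Note that renaming may give a card many more predecessors than its world had. This is harmless only because predecessors are not counted, in agreement with the undecidability result of \citet{Zol17}.


\section{The upper bound: eliminating cards}\label{s:algorithm}

The cards and the relation $\prec$ depend on $\varphi$ alone, and not on $\str{A}$. We can therefore search for a model by discarding cards. This gives another proof of the upper bound that \citet[Theorem~9]{BKW21} derive from the results of \citet{GGI19}.

\begin{theorem}\label{t:upper}
Local and global satisfiability for $\KFour\Lang$, $\DFour\Lang$ and $\SFour\Lang$ are in \TwoExpTime.
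\end{theorem}

\begin{proof}
Say that a set of cards $X$ \emph{supports} a card $x$ if:
\begin{enumerate}
\item[(i)] $t(x)$ respects the Boolean connectives within $\Sigma$, and $|N_i(x)|<k_i$ whenever $\theta_i\notin t(x)$;
\item[(ii)] for each $\theta_i\in t(x)$ there are at least $k_i$ cards $y\in X$ with $x\prec y$ and $\psi_i\in t(y)$;
\item[(iii)] for each $\Rev\psi\in t(x)$ there is a card $y\in X$ with $y\prec x$ and $\psi\in t(y)$.
\end{enumerate}
For $\DFour$ we also require that $x\prec y$ for some $y\in X$, and for $\SFour$ that $x\prec x$. For global satisfiability we also require that $\varphi\in t(x)$.

The algorithm starts with the set of all cards and deletes unsupported cards for as long as there are any. It accepts iff the final set $X$ contains a card $x$ with $\varphi\in t(x)$. Its running time is polynomial in the number~\eqref{eq:size}.

Suppose that $\varphi$ has a model $\str{A}$ of the required kind. The proofs of Lemma~\ref{l:truth} and Theorem~\ref{t:fmp} show that $W'$ supports all its members. Then so does every superset of $W'$. Hence no member of $W'$ is ever deleted, and the algorithm accepts.

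Conversely, suppose that the algorithm accepts. Equip $X$ with the relation $\prec$, and make a variable $p$ true at $x$ iff $p\in t(x)$. The frame belongs to the required class. By induction, a formula $\theta\in\Sigma$ is true at $x\in X$ iff $\theta\in t(x)$. Indeed, the Boolean cases follow from (i). A modal formula in $t(x)$ is true by (ii) or (iii). A modal formula outside $t(x)$ is false by (F) and (i), or by (B). Thus we obtain a local or, respectively, a global model of $\varphi$.
\end{proof}


\section{Conclusions}

We have obtained the finite model property of $\KFour\Lang$, $\DFour\Lang$ and $\SFour\Lang$ from a single filtration-like construction, and lowered the bound on the size of models from a tower of exponentials to a double exponential. A singly exponential bound is not to be expected. It would put the satisfiability problems in \NExpTime, while they are \TwoExpTime-hard \citep{GGI19,BKW21}.

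Our argument concerns one accessibility relation. With two transitive relations, a path of critical edges may alternate between them, and the shortcut in Lemma~\ref{l:cone} is no longer available. \citet{BKW21} observe that the global finite model property then fails, and leave the local one open. We have not addressed that question.


\end{document}
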